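\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,epigraph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Single Crossing Is Not Enough\\ for Approximately Optimal Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sale of one item to $n$ bidders with interdependent values, when the joint distribution of their signals is given by an oracle. Chawla, Fu, and Karlin [EC'14] obtain a constant fraction of the optimal revenue under the standard single crossing condition together with a concavity assumption. We show that concavity cannot be dropped: for every $c$ there is an $\epsilon>0$ such that every ex-post truthful mechanism with $n^c$ queries loses a factor of $n^{\epsilon}$. This is the right order of loss. For every $\epsilon>0$, polynomially many queries suffice for an $O(N^\epsilon)$-approximation, where $N$ is the total number of signals.

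Our construction also shows that set cover has no local computation algorithm with a polylogarithmic approximation ratio and polynomially many probes. This answers a question of Mitrovi\'c, Ramachandran, Rubinfeld, and Singhal.
\end{abstract}

\epigraph{\itshape ``It is naught, it is naught, saith the buyer: but when he is gone his way, then he boasteth.''}{--- Proverbs 20:14}

\section{Introduction}

Can a seller earn a constant fraction of the optimal revenue while reading only a small part of the prior? With private values she can. Ronen's lookahead auction \cite{Ronen} inspects one conditional distribution and earns half of the optimum, however the values are correlated. We ask the same question in the interdependent model of Milgrom and Weber \cite{MW}. Here each bidder holds a private signal, and his value is a known function of all the signals.

The standard assumption in this model is \emph{single crossing}: a bidder who has caught up with a rival stays ahead when his own signal grows. It suffices for selling the item efficiently. For revenue, Chawla, Fu, and Karlin \cite{CFK} give a constant approximation for every distribution, but they need one more assumption. The effect of another bidder's signal on a bidder's value must not grow with his own signal. Their theorem leaves open whether this concavity is needed.

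One might expect that a more careful mechanism would remove the assumption. We show that none does, even with randomization and unlimited computation. Let $N$ be the sum of the sizes of the signal spaces.

\vspace{0.1in}\noindent\textbf{Theorem (informal):} Consider ex-post truthful single item auctions with single crossing valuations and oracle access to the distribution.
\begin{itemize}
\item For every $c$ there is an $\epsilon>0$ such that no mechanism with $N^c$ queries is an $N^{\epsilon}$-approximation.
\item A polylogarithmic approximation requires $N^{\Omega(\log N/\log\log N)}$ queries.
\item For every $\epsilon>0$ there is an $O(N^{\epsilon})$-approximation with polynomially many queries.
\end{itemize}

In our hard instances $N\le n^4$, and the valuations are fixed and public. Apart from auxiliary bidders whose values are negligible, bidder $j$ has value $s_j+\prod_i s_i$. The common part is a convex function of an additively separable function of the signals. Had it been a concave one, \cite{CFK} would give a constant approximation.

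Some gaps remain. For large constant $c$, we place the best ratio with $N^c$ queries between $N^{\Omega(1/c)}$ and $N^{O(1/\sqrt c)}$, and we do not determine the exponent. Our benchmark is the optimal randomized mechanism. Our oracle is that of \cite{DFK}, with all marginal and conditional probabilities included, and we make no claim about oracles for arbitrary events.

\subsection*{Connection to Previous Work}

Our starting point is the construction of Dobzinski and Uziely \cite{DU}. They encode the right price for an equal revenue bidder in a modular sum of the low-order digits of other bidders. These digits repeat periodically, so a monotone mechanism that serves a bidder at one value of his digit must also serve him at the others. They use this to show that lookahead auctions lose a constant factor. We borrow all three ingredients: equal revenue distributions, modular sums, and periodic digits. Our sums determine \emph{which} bidders can be priced. What we add is a way of hiding, from every mechanism with few queries, which of these bidders can be served without conflict.

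The oracle model was introduced by Ronen and Saberi \cite{RS}, who bounded the power of ascending auctions in it. For private values, Dobzinski, Fu, and Kleinberg \cite{DFK} and Chen et al.\ \cite{CHLW} improved Ronen's fraction to $\frac e{e+1}-\epsilon$. For interdependent values, Roughgarden and Talgam-Cohen \cite{RT} and Li \cite{Li} give optimal and approximately optimal auctions under assumptions on the distribution. Eden et al.\ \cite{EFFG} extend the constant ratio of \cite{CFK} to approximate single crossing, again for concave valuations. We know of no earlier super-constant lower bound for our problem. Loiseau, Mauras, and Xu \cite{LMX} prove query lower bounds for a different task: attaining the best possible \emph{welfare} ratio when the valuations are unrestricted and hidden behind an oracle.

The view of an auction as a packing of take-it-or-leave-it offers is close to that of \cite{PP,DFK}. Rules under which no agent affects his own chance of being selected are called impartial \cite{HM}. Our layers of decoys are inspired by the lower bounds of Kuhn, Moscibroda, and Wattenhofer \cite{KMW} and of Behnezhad, Roghani, and Rubinstein \cite{BRR}. Our upper bound is a simple variant of the local packing algorithms of \cite{KMW06}.

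Our construction also bears on local computation algorithms (LCAs). Improving on \cite{GMRV}, Mitrovi\'c et al.\ \cite{MRRS} give an $O(\log D)$-approximate LCA for set cover with $f^{O(\log D)}$ probes, where $D$ bounds the set sizes and $f$ the element frequencies. They ask whether $\mathrm{poly}(D,f)$ probes suffice. In Section \ref{sec:cover} we prove a lower bound of $f^{\Omega(\log D/\log\log D)}$.

\section{Preliminaries}

Bidder $i$ has a signal $s_i$ in a finite set $S_i\subset\mathbb R$, and $N=\sum_i|S_i|$. The profile $s$ is drawn from a distribution $\D$. The value $v_i(s)\ge0$ is nondecreasing in every signal and strictly increasing in $s_i$. The valuations are \emph{single crossing} if for all $i\ne j$ and $s_i'>s_i$, the inequality $v_i(s)\ge v_j(s)$ implies $v_i(s_i',s_{-i})>v_j(s_i',s_{-i})$.

A mechanism gives the item to bidder $i$ with probability $a_i(s)$, where $\sum_i a_i(s)\le1$, and charges him $p_i(s)$ in expectation. It is \emph{truthful} if it is ex-post incentive compatible and individually rational. That is, for all $i$, $s_i'$ and $s\in\prod_jS_j$,
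\[
v_i(s)a_i(s)-p_i(s)\ \ge\ \max\{0,\ v_i(s)a_i(s_i',s_{-i})-p_i(s_i',s_{-i})\}.
\]
We write $rev_\D(\mathcal M)$ for the expected revenue of a mechanism $\mathcal M$, and $rev(\D)$ for its maximum over truthful mechanisms.

An \emph{oracle mechanism} is a randomized algorithm that knows the signal spaces and the valuations. It receives the reported profile, makes adaptive queries, and outputs a winner and payments. A query specifies a set $I$ of bidders and signals $\sigma_I$, and is answered with $\Pr_{s\sim\D}[s_I=\sigma_I]$. Conditional probabilities and samples can be obtained from $O(N)$ such queries. The mechanism must be truthful for every $\D$. We count its queries in the worst case. It is a \emph{$\gamma$-approximation} if $rev_\D(\mathcal M)\ge rev(\D)/\gamma$ for every $\D$.

An \emph{offer} is a triple $e=(i,s_{-i},\sigma)$ with $\sigma\in S_i$. Its \emph{price} is $v_i(\sigma,s_{-i})$, and it is \emph{accepted} at the profiles $(s_i,s_{-i})$ with $s_i\ge\sigma$. We write $s\in e$ if $e$ is accepted at $s$. The \emph{weight} $w_e$ is the price times the probability under $\D$ that $e$ is accepted. The following is the standard characterization.

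\begin{proposition}[\cite{Myerson,RT}]\label{prop:offers}
In a truthful mechanism $a_i$ is nondecreasing in $s_i$. Moreover, there are numbers $y_e\ge 0$ such that $a_i(s)=\sum y_e$ and $p_i(s)\le\sum y_e\,\mathrm{price}(e)$, where both sums are over the offers to $i$ accepted at $s$. Conversely, if $y\ge0$ and $\sum_{e\ni s}y_e\le1$ for every $s$, then executing each accepted offer $e$ with probability $y_e$ is truthful and earns $\sum_ew_ey_e$.
\end{proposition}

In particular, given $s_{-i}$, the expected payment of bidder $i$ is at most the expected revenue of the best single offer to him.

\section{A Market with a Polynomial Revenue Loss}\label{sec:lower}

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large and let $k$ be an integer with $40\le k\le\frac1{40}\log_2n$. There are $n$ bidders with single crossing valuations and $N\le n^4$ such that, for every oracle mechanism $\mathcal M$ with at most $n^{k/12}$ queries, some distribution $\D$ satisfies
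\[
\frac{rev_\D(\mathcal M)}{rev(\D)}=O\!\left(k\cdot n^{-1/(40k)}\right).
\]
\end{theorem}

A constant $k$ gives the first part of the informal theorem. Taking $k=\lfloor\ln n/(40(C+2)\ln\ln n)\rfloor$ shows that a $(\log n)^C$-approximation needs $n^{\Omega(\log n/\log\log n)}$ queries.

We begin with some intuition. Our distribution has the following properties:
\begin{itemize}
\item The main bidders have roughly the same value, and each of their signals has an equal revenue distribution. A bidder whose signal cannot be inferred from the others pays only a tiny part of his value.
\item One more bidder holds a checksum of the signals of a set of \emph{good} bidders. A good bidder can often be charged a constant fraction of his value.
\item The set of good bidders is determined by periodic low-order digits of all the signals.
\end{itemize}
The seller would like to serve a good bidder. By periodicity, she must then serve him along a whole line of profiles that differ in his digit, and the lines she uses must not collide. Most good lines will be decoys that pass through a few congested points, so together they are worth little. The remaining lines are enough for an almost optimal auction. However, they are buried under $k$ layers of decoys, and each layer multiplies the cost of finding them by $n^{\Omega(1)}$.

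\subsection{The Distribution over $n$ Bidders}

Fix a prime $M\in[\sqrt n,2\sqrt n]$, and let
\[
\Delta=\lfloor M^{1/10}\rfloor,\qquad G=\Delta M,\qquad \delta=M^{-1/(20k)}.
\]
The claims about lines below use only that $M$ is a large prime and that $40\le k\le\frac1{20}\log_2M$. In particular $\delta\le\frac12$.

\subsubsection{The Hidden Set of Lines}

Give the bidders $1,\dots,G$ distinct labels $(\alpha_j,\beta_j)\in\{0,\dots,\Delta-1\}\times\Z_M$. A \emph{cell} is a vector $x\in\Z_M^G$. It is \emph{live} if $\sum_ix_i=0$. Bidder $j$ is \emph{eligible} at $x$ if
\[
\sum_{i=1}^G(\alpha_i-\alpha_j)x_i=\beta_j \pmod M .
\]
This condition does not involve $x_j$. A \emph{line of bidder $j$} is the set of $M$ cells obtained by varying $x_j$ in a cell at which $j$ is eligible. We note that:
\begin{itemize}
\item[(a)] Every cell lies on exactly $\Delta$ lines, one for each value of $\alpha$. They belong to different bidders.
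\item[(b)] Every line contains exactly one live cell. Thus, if $J$ is the number of live cells, there are $MJ$ cells and $\Delta J$ lines.
\item[(c)] On a line of $j$, any other bidder $j'$ is eligible at no more than one cell. Indeed, if $\alpha_{j'}\neq\alpha_j$ then $x_j$ has a nonzero coefficient in the condition of $j'$. Otherwise the two conditions have the same left side and different right sides.
\end{itemize}

We now draw a random set of lines. Define $\theta$ by $1-(1-\theta)^M=\delta$, and note that $\theta\le2\delta/M$. Let $X_0$ contain each line with probability $\delta$. For $d=1,\dots,k$, let $R_d$ contain each cell with probability $\theta$, and toss for each line a coin that comes up heads with probability $\delta$. All these choices are independent. Set
\[
X_d=\{\ell\in X_{d-1}:\text{ the $d$'th coin of $\ell$ is heads}\}\ \cup\ \{\ell\notin X_{d-1}:\ \ell\cap R_d\ne\emptyset\}.
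\]
Let $X=X_k$ and $R=\bigcup_dR_d$. A line of $X\setminus X_0$ entered at some layer, so
\begin{equation}\label{eq:cover}
\text{every line of $X\setminus X_0$ meets $R$,}\qquad\text{and}\qquad \E|R|\le k\theta MJ\le2k\delta J .
\end{equation}
Bidder $j$ is \emph{good} at $x$ if he is eligible at $x$ and his line through $x$ is in $X$. The next claim is proved in Appendix \ref{app:packing}.

\begin{claim}\label{clm:packing}
For each outcome of the random choices there are weights $y_\ell\ge0$, supported on $X$, such that $\sum_{\ell\ni x}y_\ell\le1$ for every cell $x$, and $\E\sum_\ell y_\ell\ge J/3$.
\end{claim}

\subsubsection{Signals and Values}

Let $P$ be a prime with $GM<P\le2GM$, and let $L=P-1$. The signal of bidder $j\in\{1,\dots,G\}$ encodes a \emph{level} $0\le\lambda_j<2L$, a \emph{period} $0\le r_j<\Delta$, a \emph{digit} $0\le x_j<M$, and a \emph{mask} $0\le u_j<P$:
\[
s_j=2^{\lambda_j}\left(1+\frac{r_jMP+x_jP+u_j}{G\Delta MP}\right).
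\]
The signals are thus ordered lexicographically by $(\lambda_j,r_j,x_j,u_j)$. Bidder $0$ holds a \emph{checksum} $0\le h<P$, and $s_0=(h+1)/P$. The values are
\[
v_0(s)=s_0,\qquad v_j(s)=s_j+\prod_{i=1}^Gs_i\quad(1\le j\le G).
\]
The other $n-G-1$ bidders have a single signal and value $0$, and we ignore them. Each difference $v_i-v_j$ is strictly increasing in $s_i$, so the valuations are single crossing. Also, $N=O(n+G^4M^2)\le n^4$. Let $\Lambda=2^{\lambda_1+\dots+\lambda_G}$. Since $(1+1/G)^G\le e$, we have
\begin{equation}\label{eq:value}
\Lambda\le v_j(s)\le6\Lambda\qquad(1\le j\le G).
\end{equation}

Given $X$, the distribution $\D_X$ makes the following independent choices, and then computes $h$:
\begin{itemize}
\item $x$ is a uniformly random live cell.
\item $u$ is uniform subject to $\sum_ju_j=0\pmod P$, and each $r_j$ is uniform.
\item Each level has $\Pr[\lambda_j\ge t]=2^{-t}$ for $0\le t<2L$.
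\item $h=\sum_{j\text{ good at }x}\min(\lambda_j,L)+\sum_{j=1}^Gj\cdot u_j\pmod P$.
\end{itemize}
Note that $2^t\Pr[\lambda_j=t]$ equals $\frac12$ for $t<2L-1$, and equals $1$ for $t=2L-1$. We write
\[
\omega=\E[2^{\lambda_j}]=L+\tfrac12,\qquad W=\E[\Lambda]=\omega^G .
\]
The role of the masks is to make marginal queries uninformative.

\begin{claim}\label{clm:oracle}
Every query to $\D_X$ can be answered with at most $\Delta$ queries of the form ``is $\ell\in X$?''.
\end{claim}
\begin{proof}
Only $h$ depends on $X$, so we may assume that $0\in I$. Suppose that $I$ omits two bidders $i\ne j$ in $\{1,\dots,G\}$. Fix all the random choices except $u_i$ and $u_j$. Their sum is then fixed, and $iu_i+ju_j$ is uniform modulo $P$. Hence $h$ is uniform and independent of the other signals in $I$, and the answer does not depend on $X$. If $I$ omits at most one such bidder, then at most one live cell is consistent with the query. We ask about the $\Delta$ lines through that cell.
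\end{proof}

\subsection{Outline of the Proof of Theorem \ref{thm:main}}

We derive the theorem from three lemmas, which are proved in the next three subsections. The first says that a seller who knows $X$ does well.

\begin{lemma}\label{lem:opt}
$\E_X[rev(\D_X)]\ge W/9$.
\end{lemma}

The other two lemmas concern a selection problem without money.

\begin{definition}
A \emph{selection rule} is a randomized algorithm that receives a cell $x$, makes queries to $X$, and selects at most one bidder in $\{1,\dots,G\}$. For fixed $X$, let $z_j(x)$ be the probability that it selects $j$. The rule is \emph{nearly impartial} if, for every $X$, we have $z_j(x)\le z_j(x')+1/\Delta$ whenever $x_{-j}=x'_{-j}$. Its \emph{success} is
\[
suc(X)=\frac1J\sum_{x\text{ live}}\ \sum_{j\text{ good at }x}z_j(x).
\]
\end{definition}

\begin{lemma}\label{lem:reduction}
For every oracle mechanism $\mathcal M$ with $q$ queries there is a nearly impartial selection rule with $q\Delta$ queries such that, for every $X$,
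\[
rev_{\D_X}(\mathcal M)\le12W\cdot suc(X)+7W/M .
\]
\end{lemma}

\begin{lemma}\label{lem:selection}
Every nearly impartial selection rule with at most $M^{k/5}$ queries has $\E_X[suc(X)]\le5k\delta$.
\end{lemma}

The theorem now follows. If $q\le n^{k/12}$, then $q\Delta\le M^{k/6+1/10}\le M^{k/5}$. Since $7/M\le k\delta$, the three lemmas give
\[
\E_X[rev_{\D_X}(\mathcal M)]\le61k\delta W\le549k\delta\cdot\E_X[rev(\D_X)].
\]
Hence some $X$ satisfies $rev_{\D_X}(\mathcal M)\le549k\delta\cdot rev(\D_X)$. Finally, $\delta\le n^{-1/(40k)}$.

\subsection{Proof of Lemma \ref{lem:opt}}

Take the weights of Claim \ref{clm:packing}. On a profile with digits $x$, choose each line $\ell\ni x$ with probability $y_\ell$. At most one line is chosen. Suppose that it belongs to bidder $j$.

We decode the level of $j$ from $s_{-j}$ as follows. Replace $x$ by the live cell of $\ell$, and replace $u_j$ by $-\sum_{i\ne j}u_i$. Bidder $j$ is good at that cell, so the checksum equation has a unique solution $t\in\{0,\dots,L\}$ for the term $\min(\lambda_j,L)$. If $t<L$, offer him the item at price $v_j(2^t,s_{-j})$. Otherwise, keep the item.

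A change in $s_j$ moves $x$ along the same line. Thus the report of $j$ affects neither the probability that he gets an offer nor its price, and the mechanism is truthful. On the support of $\D_X$ the decoding is correct. So whenever $\lambda_j<L$, bidder $j$ accepts and, by \eqref{eq:value}, pays at least $\Lambda$. The levels are independent of $x$, and
\[
\E\big[\Lambda\cdot\mathbf 1\{\lambda_j<L\}\big]=\frac L{2\omega}W\ge\frac W3 .
\]
Each line has one live cell, so the revenue is at least $\frac W3\cdot\frac1J\sum_\ell y_\ell$. Its expectation is at least $W/9$. \qed

\subsection{Proof of Lemma \ref{lem:reduction}}

The \emph{tilted} distribution of a level gives $t$ the probability $2^t\Pr[\lambda_j=t]/\omega$. Under it, $\lambda_j\ge L$ with probability more than $\frac12$. For any cell $x$, let $\Pi_x$ be the following distribution over profiles. The digits are $x$, the levels are independent and tilted, $r$ and $u$ are as in $\D_X$, and $h$ is uniform and independent. Note that $\Pi_x$ does not depend on $X$.

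On input $x$, our rule draws a profile from $\Pi_x$ and runs $\mathcal M$ on it with the oracle for $\D_X$. It selects the winner if he is in $\{1,\dots,G\}$. By Claim \ref{clm:oracle} it makes at most $q\Delta$ queries. We have $z_j(x)=\E_{\Pi_x}[a_j]$.

\begin{claim}
The rule is nearly impartial.
\end{claim}
\begin{proof}
Let $x_{-j}=x'_{-j}$, and fix all the random components other than $r_j$. For $r<\Delta-1$, the signal with period $r$ and digit $x_j$ is smaller than the signal with period $r+1$ and digit $x_j'$. By monotonicity, $a_j$ at the former is at most $a_j$ at the latter. When we average over $r_j$, only the last period is unmatched, and it contributes at most $1/\Delta$.
\end{proof}

Now we bound the revenue. Bidder $0$ pays at most $1\le W/M$. Consider a bidder $j\ge1$, and let $\Lambda_{-j}=\Lambda/2^{\lambda_j}$. On the support of $\D_X$, the signals $s_{-j}$ determine $x$ and $u$. They therefore determine whether $j$ is good, and if he is, they determine $\min(\lambda_j,L)$. By \eqref{eq:value}, an offer whose threshold signal has level $t$ has price at most $6\cdot2^t\Lambda_{-j}$, and it is accepted only if $\lambda_j\ge t$. There are three cases.

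\paragraph{Bidder $j$ is not good.} Then $\lambda_j$ is independent of $s_{-j}$, so every offer earns at most $6\Lambda_{-j}$.

\paragraph{Bidder $j$ is good and $\lambda_j\ge L$.} Given $s_{-j}$, the level has its original distribution conditioned on $\lambda_j\ge L$. Hence every offer earns at most $6\cdot2^L\Lambda_{-j}$. The event $\lambda_j\ge L$ has probability $2^{-L}$, independently of $x$ and $\Lambda_{-j}$.

\medskip
Given $x$, only one of these two cases can occur for $j$. Together they thus contribute at most $6\E[\Lambda_{-j}]=6W/\omega$. Summed over all bidders, this is at most $6GW/\omega\le6W/M$.

\paragraph{Bidder $j$ is good and $\lambda_j<L$.} By individual rationality he pays at most $6\Lambda a_j$. Fix a live cell $x$ at which he is good. In this case $h=\lambda_j+h_j$, where $h_j$ depends only on $u$ and the other levels. Let $A(t,h)$ denote $a_j$ at the profile with $\lambda_j=t$ and checksum $h$, with the other components as drawn. Let $\tilde\E$ average over $r$, $u$ and the other levels, the latter being tilted. Then
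\begin{align*}
\E\big[\Lambda a_j\mathbf 1\{\lambda_j<L\}\mid x\big]
&=\frac W{2\omega}\,\tilde\E\sum_{t=0}^{L-1}A(t,t+h_j)
\ \le\ \frac W{2\omega}\,\tilde\E\sum_{h\in\Z_P}A(L,h)\\
&=\frac{WP}{2\omega}\,\E_{\Pi_x}[a_j\mid\lambda_j=L]\ \le\ 2Wz_j(x).
\end{align*}
The first inequality holds by monotonicity, and because the residues $t+h_j$ are distinct. The second uses $P\le2\omega$ and $z_j(x)\ge\frac12\E_{\Pi_x}[a_j\mid\lambda_j=L]$, which again follows from monotonicity. Summing over the good bidders and averaging over $x$, this case contributes at most $12W\cdot suc(X)$. \qed

\subsection{Proof of Lemma \ref{lem:selection}}

Let $Q=M^{k/5}$ and $\tau=\lceil\sqrt M\rceil$. The main step is to show that $Q$ queries to $X$ reveal almost nothing about $X_0$. For this we need to know that a small set of lines has few intersections. Call a cell \emph{shared} by a set of lines if it lies on at least two of them. The next claim is proved in Appendix \ref{app:shared}.

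\begin{claim}\label{clm:shared}
A set of $q\le Q$ lines shares at most $\tau q$ cells.
\end{claim}

\begin{claim}\label{clm:simulation}
Let $B$ be a randomized algorithm that makes at most $Q$ queries to $X$. There is a randomized algorithm $B_0$ that queries only $X_0$ and has the following properties for every fixed set $X_0$. Its output has the same distribution as that of $B$, and the probability that it makes any query is at most $M^{-2}$.
\end{claim}

\begin{proof}
We remove one layer at a time. Let $B$ make at most $Q$ queries to $X_d$, without repetitions. We construct $B'$, which queries $Y=X_{d-1}$. For every fixed $Y$, it will have the same output distribution as $B$, and it will query only lines that $B$ queries. Its expected number of queries will be at most $M^{-1/4}$ times that of $B$. After $k$ such steps the expected number of queries is at most $QM^{-k/4}=M^{-k/20}\le M^{-2}$, which proves the claim.

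\emph{The simulation.} Give each line one bit at each of its cells. At a cell $x$, all lines outside $Y$ use the same bit, which is the indicator of $x\in R_d$. Each line in $Y$ has independent private bits. All bits equal $1$ with probability $\theta$. Since $1-(1-\theta)^M=\delta$, we may take the coin of a line in $Y$ to be the OR of its private bits. Thus every line is in $X_d$ exactly when one of its bits is $1$.

The algorithm $B'$ draws for every cell a table $b_1(x),\dots,b_\Delta(x)$ of independent bits, each equal to $1$ with probability $\theta$. It then runs $B$. When $B$ queries $\ell$, the bit of $\ell$ at each $x\in\ell$ is set as follows. If $\ell\notin Y$ and an earlier queried line through $x$ is also outside $Y$, the bit of that line is reused. Otherwise the first unused entry of the table is taken. This samples the bits lazily, so $B$ receives correctly distributed answers.

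Most of this can be done without reading $Y$. The first queried line through $x$ gets $b_1(x)$ in either case. If the table of $x$ is all zeros, then every line gets $0$. Call a cell \emph{costly} if it is shared by the queried lines and its table is not all zeros. The algorithm $B'$ reads $Y$ only on queried lines through costly cells. So it makes at most $\Delta$ queries per costly cell.

\emph{Counting costly cells.} Process the cells of each new query one at a time, and consider the moment at which a cell $x$ becomes shared. Condition on the coins of $B$, the answers given so far, and the tables of all cells that became shared earlier. Let $\ell$ be the first queried line through $x$. Let $U\ni x$ be the set of cells of $\ell$ that were not shared before this moment, and let $m=|U|$.

No other answered line meets $U$. Hence the conditioning affects the tables of $U$ only through the answer for $\ell$. The bits $(b_1(x'))_{x'\in U}$ are therefore either unconditioned, or all zero, or conditioned on not all being zero. The other table entries are unconditioned. Using $(1-\theta)^m\le1/(1+m\theta)$, the conditional probability that $x$ is costly is at most
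\[
(\Delta-1)\theta+\frac{\theta}{1-(1-\theta)^m}\ \le\ \Delta\theta+\frac1m .
\]

Let $\sigma_\ell$ be the final number of shared cells on $\ell$. The values of $m$ that arise for $\ell$ are distinct, and all exceed $M-\sigma_\ell$. So their reciprocals sum to at most $\sum_{m>M-\sigma_\ell}^M\frac1m\le\sigma_\ell H_M/M$, where $H_M$ is the harmonic number. Let $S$ be the final number of shared cells, and let $q$ be the number of queries of $B$. Then $\sum_\ell\sigma_\ell\le\Delta S$ by (a), and $S\le\tau q$ by Claim \ref{clm:shared}. The expected number of queries of $B'$ is thus at most
\[
\Delta^2\left(\theta+\frac{H_M}M\right)\E[S]\ \le\ \frac{\Delta^2\tau(1+H_M)}M\,\E[q]\ \le\ M^{-1/4}\,\E[q].\qedhere
\]
\end{proof}

We can now prove the lemma. Split $suc(X)$ according to whether the line of the selected bidder is in $X_0$.

For lines in $X_0$, let $B$ draw a random live cell, run the rule, and output the line of the selected bidder if he is eligible. Apply Claim \ref{clm:simulation}. Until its first query, $B_0$ runs independently of $X_0$. So it outputs a line of $X_0$ with probability at most $\delta+M^{-2}\le k\delta$.

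Next, let $\ell\in X\setminus X_0$ be a line of bidder $j$, with live cell $x^*$. By \eqref{eq:cover} it contains a cell $x\in R$, and $z_j(x^*)\le z_j(x)+1/\Delta$. We charge $z_j(x^*)$ to $x$. There are $\Delta$ lines through $x$, they belong to different bidders, and $\sum_jz_j(x)\le1$. So each cell of $R$ is charged at most $2$. By \eqref{eq:cover}, these lines contribute at most $2\E|R|/J\le4k\delta$ to the expected success. \qed

\section{A Mechanism with a Revenue Loss of $N^{\epsilon}$}

The following theorem gives the last part of the informal theorem. It does not use single crossing.

\begin{theorem}
Let $N\ge4$. For every integer $\kappa\ge1$ there is an oracle mechanism that makes $N^{O(\kappa^2)}$ queries and is a $4\kappa N^{5/\kappa}$-approximation.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:offers}, $OPT=rev(\D)$ is the maximum of $\sum_ew_ey_e$ over $y\ge0$, subject to $load(s):=\sum_{e\ni s}y_e\le1$ for all $s$. Discard the offers of weight zero. Each profile accepts at most $N$ offers, and each offer is accepted at no more than $N$ profiles. Let $m_s$ be the largest weight of an offer accepted at $s$, or $0$ if there is none. Since $y\equiv1/N$ is feasible,
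\[
\sum_sm_s\le N\sum_ew_e\le N^2\,OPT .
\]

Let $b=N^{1/\kappa^2}$ and $\pi_s=m_s\,load(s)^\kappa$. Start from $y\equiv N^{-4}$ and run $4\kappa^2$ rounds. In each round, simultaneously multiply by $b$ every $y_e$ for which $\sum_{s\in e}\pi_s<w_e$. The mechanism uses the offers with probabilities $y/b$.

A load grows only while it is below $1$, so $y/b$ is feasible. It is a fixed function of $\D$, so the mechanism is truthful. Each round makes $y_e$ depend on at most $N^2$ neighboring offers, and each weight costs at most $N$ queries. Hence the outcome at a profile can be computed with $N^{O(\kappa^2)}$ queries.

It remains to bound the revenue. The numbers $\pi_s$ never decrease. So an offer that skips a round satisfies $\sum_{s\in e}\pi_s\ge w_e$ from then on. An offer that never skips reaches $y_e=1$, and satisfies this inequality as well. By weak duality, $OPT\le\sum_s\pi_s$ at the end.

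Let $\Phi=\sum_sm_s\,load(s)^{\kappa+1}$. Initially $\Phi\le N^{-4}OPT$. Consider a round in which each $y_e$ grows by $g_e$. Each load grows by a factor of at most $b$, so $\Phi$ grows by at most
\[
(\kappa+1)b^\kappa\sum_eg_e\sum_{s\in e}\pi_s\ \le\ (\kappa+1)b^\kappa\sum_ew_eg_e .
\]
Finally, $t^\kappa\le N^{3/\kappa}t^{\kappa+1}+N^{-3}$ for all $t\ge0$. Therefore
\[
OPT\le N^{3/\kappa}\Phi+\frac{OPT}N\le\frac{2\,OPT}N+(\kappa+1)N^{4/\kappa}\sum_ew_ey_e .
\]
The revenue is $\sum_ew_ey_e/b$. Since $N\ge4$ and $b\le N^{1/\kappa}$, the theorem follows.
\end{proof}

\section{A Lower Bound for Local Set Cover}\label{sec:cover}

An LCA for set cover knows the names of the sets and the elements. A probe lists the elements of a set, or the sets that contain an element. Given a set and a random string, the LCA decides whether that set is in the cover. For each random string, its answers must form a cover. It is a $\gamma$-approximation if the expected size of this cover is at most $\gamma$ times the optimum.

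\begin{theorem}
Fix a constant $C\geq 1$. For every sufficiently large prime $f$ there is a $D=f^{\Theta(1)}$ with the following property. On instances with set sizes at most $D$ and frequencies at most $f$, every $(\ln f)^C$-approximate LCA makes $f^{\Omega(\log D/\log\log D)}$ probes in the worst case.
\end{theorem}

\begin{proof}
Use the lines of Section \ref{sec:lower} with $M=f$ and $k=\lfloor\ln M/(20(C+2)\ln\ln M)\rfloor$. Let $D=\lceil\Delta/\delta\rceil$. Partition the lines, independently of $X$, into at most $2\delta J$ blocks of size at most $D$.

The elements of the instance are the lines. For each cell there is a set, which contains the lines of $X$ through that cell. For each block there is a set, which contains the lines of that block outside $X$. The number $K$ of sets is at most $2MJ$, and a probe can be answered with at most $D$ queries to $X$.

If $X_0$ is random as before, then every cover has size at least $\sum_\ell y_\ell$, for the weights of Claim \ref{clm:packing}. In expectation this is at least $J/3$. If instead $X_0=\emptyset$, then by \eqref{eq:cover} the blocks and the cells of $R$ form a cover. Its expected size is at most $3k\delta J$.

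Run a $\gamma$-approximate LCA on a uniformly random set. It answers yes with probability at least $J/(3K)$ in the first case, and at most $3\gamma k\delta J/K$ in the second. Suppose that it makes at most $M^{k/5}/D$ probes. Then by Claim \ref{clm:simulation} the two probabilities differ by at most $M^{-2}$. Hence $\frac13-3\gamma k\delta\le\frac2M$, and so $\gamma\ge1/(10k\delta)>(\ln M)^C$.
\end{proof}

The logarithm of the size of these instances is polynomial in $f$. So the bound also rules out LCAs whose number of probes is polynomial in $D$, $f$, and the logarithm of the instance size.

\begin{thebibliography}{99}
\small
\bibitem{BRR} S.~Behnezhad, M.~Roghani, and A.~Rubinstein. Local computation algorithms for maximum matching: New lower bounds. FOCS 2023.
\bibitem{CFK} S.~Chawla, H.~Fu, and A.~Karlin. Approximate revenue maximization in interdependent value settings. EC 2014. arXiv:1408.4424.
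\bibitem{CHLW} X.~Chen, G.~Hu, P.~Lu, and L.~Wang. On the approximation ratio of $k$-lookahead auction. WINE 2011.
\bibitem{DFK} S.~Dobzinski, H.~Fu, and R.~Kleinberg. Optimal auctions with correlated bidders are easy. STOC 2011. arXiv:1011.2413.
\bibitem{DU} S.~Dobzinski and N.~Uziely. Revenue loss in shrinking markets. arXiv:1706.08148, 2017.
\bibitem{EFFG} A.~Eden, M.~Feldman, A.~Fiat, and K.~Goldner. Interdependent values without single-crossing. EC 2018.
\bibitem{GMRV} C.~Grunau, S.~Mitrovi\'c, R.~Rubinfeld, and A.~Vakilian. Improved local computation algorithm for set cover via sparsification. SODA 2020.
\bibitem{HM} R.~Holzman and H.~Moulin. Impartial nominations for a prize. \emph{Econometrica}, 2013.
\bibitem{KMW06} F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer. The price of being near-sighted. SODA 2006.
\bibitem{KMW} F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer. Local computation: Lower and upper bounds. \emph{Journal of the ACM}, 2016.
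\bibitem{Li} Y.~Li. Approximation in mechanism design with interdependent values. EC 2013.
\bibitem{LMX} P.~Loiseau, S.~Mauras, and M.~Xu. Complexity of auctions with interdependence. arXiv:2603.18668, 2026.
\bibitem{MW} P.~Milgrom and R.~Weber. A theory of auctions and competitive bidding. \emph{Econometrica}, 1982.
\bibitem{MRRS} S.~Mitrovi\'c, S.~Ramachandran, R.~Rubinfeld, and M.~Singhal. Improved local computation algorithms for greedy set cover via retroactive updates. arXiv:2603.23715, 2026.
\bibitem{Myerson} R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.
\bibitem{PP} C.~Papadimitriou and G.~Pierrakos. On optimal single-item auctions. STOC 2011.
\bibitem{Ronen} A.~Ronen. On approximating optimal auctions. EC 2001.
\bibitem{RS} A.~Ronen and A.~Saberi. On the hardness of optimal auctions. FOCS 2002.
\bibitem{RT} T.~Roughgarden and I.~Talgam-Cohen. Optimal and robust mechanism design with interdependent values. \emph{ACM Transactions on Economics and Computation}, 2016.
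\end{thebibliography}

\appendix
\section{Missing Proofs}

\subsection{Existence of a Large Fractional Packing}\label{app:packing}

We prove Claim \ref{clm:packing}. Call a line \emph{planted} if it is in $X_0$ and all its $k$ coins are heads. Planted lines belong to $X$, and lines are planted independently with probability $\delta^{k+1}$. Let $\mu=\Delta\delta^{k+1}$. Since $k\ge40$, we have $\mu\ge M^{1/25}$ for large $M$.

Set $y_\ell=1/(2\mu)$ if $\ell$ is planted and none of its cells lies on more than $2\mu$ planted lines. Otherwise set $y_\ell=0$. These weights sum to at most $1$ at every cell.

Suppose that $\ell$ is planted. The number of other planted lines through a given cell of $\ell$ is binomial with mean at most $\mu$. By the Chernoff bound, it exceeds $2\mu-1\ge\frac32\mu$ with probability at most $e^{-\mu/12}$. A union bound over the $M$ cells of $\ell$ gives
\[
\E\sum_\ell y_\ell\ \ge\ \Delta J\cdot\delta^{k+1}\cdot\frac{1-Me^{-\mu/12}}{2\mu}\ \ge\ \frac J3 .
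\]

\subsection{Few Lines Share Few Cells}\label{app:shared}

We prove Claim \ref{clm:shared}. Repeatedly delete a line that has fewer than $\tau$ cells shared by the remaining lines. Each deletion reduces the number of shared cells by less than $\tau$. So if all lines are deleted, we are done. Otherwise we reach a nonempty set $\mathcal S$ of at most $Q$ lines, each of which has at least $\tau$ cells shared by $\mathcal S$. We show that this is impossible by counting walks.

Fix a line $\ell_1\in\mathcal S$ and a cell $x^0\in\ell_1$. For $i=1,\dots,k$, suppose that we are at a cell $x^{i-1}$ on a line $\ell_i$ of bidder $j_i$, and that $j_1,\dots,j_i$ are distinct. Move to a shared cell $x^i\ne x^{i-1}$ of $\ell_i$ at which none of $j_1,\dots,j_{i-1}$ is eligible. By (c) there are at least $\tau-i$ choices. Let $\ell_{i+1}$ be another line of $\mathcal S$ through $x^i$, chosen by a fixed rule. Its bidder is eligible at $x^i$, so he differs from $j_1,\dots,j_{i-1}$. By (a) he also differs from $j_i$.

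There are at least $(\tau-k)^k$ such walks. The endpoint $x^k$ differs from $x^0$ exactly in the coordinates $j_1,\dots,j_k$. The endpoint and the order of these coordinates determine the walk. Since $k\le\log_2M$, the number of endpoints is therefore at least
\[
\frac{(\tau-k)^k}{k!}\ \ge\ \left(\frac{\tau-k}k\right)^k\ \ge\ M^{k/3}.
\]
However, the lines of $\mathcal S$ contain at most $MQ=M^{1+k/5}<M^{k/3}$ cells, a contradiction.

\end{document}
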